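\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title{Interpolation of b-colorings in graphs of girth at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A b-coloring of a graph is a proper coloring in which every color class contains a vertex with neighbors in all other classes. We prove the following interpolation theorem: if $G$ has girth at least $6$ and has a b-coloring with $\ell$ colors, then it has a b-coloring with $k$ colors for every $k$ with $\chi(G)\le k\le \ell$. This was known for girth at least $8$. In particular, bipartite graphs without $4$-cycles are b-continuous, which answers a question of Linhares Sales and Silva. For bipartite graphs the girth condition is sharp, and for general graphs only girth $5$ remains undecided.

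We also give local degree conditions that force a b-coloring with a prescribed number of colors, one of which answers a question of Ibiapina and Silva.
\end{abstract}

\section{Introduction}

The interpolation theorem of Harary, Hedetniemi and Prins \cite{HHP} states that a graph has a complete coloring with $k$ colors for every $k$ between its chromatic number and its achromatic number. Christen and Selkow \cite{CS} proved the analogous statement for greedy colorings.

For the b-colorings of Irving and Manlove \cite{IM}, interpolation can fail. A proper coloring is a \emph{b-coloring} if every color class contains a vertex with neighbors in all other classes. The \emph{b-spectrum} $S_b(G)$ is the set of all $k$ such that $G$ has a b-coloring with $k$ colors. Its least element is $\chi(G)$, its largest element is the \emph{b-chromatic number} $b(G)$, and $G$ is \emph{b-continuous} if $S_b(G)$ is an interval of integers. The cube has b-spectrum $\{2,4\}$, and Barth, Cohen and Faik \cite{BCF} showed that every non-empty finite set of integers greater than $1$ is a b-spectrum.

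It is natural to ask whether such gaps require short cycles. Balakrishnan and Kavaskar \cite{BK} proved that regular graphs of girth at least $6$ without $7$-cycles are b-continuous. Linhares Sales and Silva \cite{LS} proved the same for all graphs of girth at least $10$. They asked for the least girth that forces b-continuity and, in particular, whether bipartite graphs of girth at least $6$ are b-continuous. The best bound known to us is $8$, due to Ibiapina and Silva \cite{IS}, who expected their techniques to reach girth $7$ at best. They also suggested that the bipartite question may be as hard as a conjecture of Havet, Linhares Sales and Sampaio \cite{HLS} related to the Erd\H{o}s--Faber--Lov\'asz conjecture.

In this paper we settle the bipartite question, without using either conjecture. In fact, bipartiteness is not needed (Theorem \ref{thm:step} and Corollary \ref{cor:main}):

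\medskip\noindent
\emph{Every graph of girth at least $6$ is b-continuous.}
\medskip

\noindent
Hence the least girth that forces b-continuity is exactly $6$ for bipartite graphs, and it is $5$ or $6$ in general. We do not decide between these last two values.

A vertex with $k-1$ neighbors of degree at least $k-1$ is called a \emph{$k$-iris}. The argument of \cite{BK}, as stated in \cite{LS}, shows that a $k$-colorable graph of girth at least $6$ with a $k$-iris and without $7$-cycles has a b-coloring with $k$ colors. It colors a tree around the iris and separates this tree from the rest of the graph by a single color class, which $7$-cycles may prevent. We start instead from a $k$-coloring of the whole graph and change it a little at a time, showing that each step is possible unless a b-coloring appears along the way. In Section 2 this gives a short proof that a $k$-iris suffices in $k$-colorable graphs of girth at least $7$ (Theorem \ref{thm:seven}), as asked in \cite[Question 3]{IS}. For the largest $k$ for which a $k$-iris exists, this also follows from a recent theorem of Balab\'an and Bukor \cite{BB}.

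In Section 3 we turn to girth $6$, where one vertex may have many neighbors in the tree. We prove that a $k$-colorable graph of girth at least $6$ has a b-coloring with $k\geq 3$ colors whenever some vertex has $k-1$ neighbors of degree at least $k$ (Theorem \ref{thm:six}). In Section 4 we use this to show that a smallest counterexample to the interpolation theorem is built around a subdivided complete graph, which we then recolor directly. The last section contains two applications and two open problems.

\section{Existence of b-colorings for girth at least seven}

All graphs are finite and simple, forests have infinite girth, and $[m]=\{1,\dots,m\}$. A \emph{$k$-coloring} is a proper coloring with colors from a fixed set of $k$ colors, not all of which need to be used. An \emph{$s$-vertex} is a vertex of color $s$, and an \emph{$s$-neighbor} is a neighbor of color $s$. A vertex \emph{sees} $s$ if it has an $s$-neighbor, and it is a \emph{b-vertex} if it sees $k-1$ colors. A color is \emph{realized} if some b-vertex has that color. Thus $k\in S_b(G)$ if and only if some $k$-coloring of $G$ realizes all $k$ colors.

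Let $A$ be a set of vertices of the same color, none of which is a b-vertex. To \emph{move} $A$ means to give each vertex of $A$ a color missing from its closed neighborhood. Since $A$ is independent, the result is again a $k$-coloring. We will often move all $s$-neighbors of a vertex and then give that vertex color $s$. This step also underlies the $b^*$-colorings of Zaker \cite{Z} (see also \cite{BB}). The following observation goes back to \cite{IM}.

\begin{lemma}\label{lem:clean}
If a $(k+1)$-coloring of $G$ realizes exactly $k$ colors, then $k\in S_b(G)$.
\end{lemma}

\begin{proof}
Move the whole class of the color that is not realized. Every b-vertex keeps its color and its neighbors of the remaining colors.
\end{proof}

\begin{theorem}\label{thm:seven}
Let $G$ be a graph of girth at least $7$ and let $k\ge\chi(G)$. If some vertex of $G$ has $k-1$ neighbors of degree at least $k-1$, then $k\in S_b(G)$.
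\end{theorem}

\begin{proof}
Let $u$ be such a vertex, with neighbors $v_1,\dots,v_{k-1}$. Let $T$ consist of $u$, the vertices $v_i$, and $k-2$ further neighbors of each $v_i$. By the girth condition, $T$ induces a tree and every vertex outside $T$ has at most one neighbor in $T$. Let $g$ give color $0$ to $u$, color $i$ to $v_i$, and the colors of $[k-1]\setminus\{i\}$ to the further neighbors of $v_i$. Every $k$-coloring of $G$ that extends $g$ is a b-coloring.

Suppose that $k\notin S_b(G)$. Order $T$ by distance from $u$, and choose a $k$-coloring $f$ of $G$ that agrees with $g$ on a longest possible initial segment $P$. Let $x$ be the first vertex of $T\setminus P$. Some color $s$ is not realized by $f$. After moving the $s$-vertices outside $P$, we may assume that all $s$-vertices lie in $P$.

Let $Y$ be the set of $g(x)$-neighbors of $x$. Then $Y\cap P=\emptyset$, so $Y=\emptyset$ if $g(x)=s$. Each vertex of $Y$ is either a child of $x$ in $T$ or lies outside $T$, and in both cases it has no neighbor in $P$. Hence we may give color $s$ to $Y$ and color $g(x)$ to $x$, contradicting the choice of $P$.
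\end{proof}

\section{Existence of b-colorings for girth at least six}

In the four lemmas of this section, $G$ is a graph of girth at least $6$, $k\ge4$, $m=k-1$, and $u$ is a vertex with neighbors $v_1,\dots,v_m$ of degree at least $k$. Put $X_i=N(v_i)\setminus\{u\}$ and $X=X_1\cup\dots\cup X_m$, so that $|X_i|\ge m$. The girth condition gives the following.
\begin{itemize}
\item[(G1)] The sets $X_i$ are pairwise disjoint, $X$ is independent, and the only neighbor in $\{u,v_1,\dots,v_m\}$ of a vertex of $X_i$ is $v_i$.
\item[(G2)] Every vertex other than $v_i$ has at most one neighbor in $X_i$.
\item[(G3)] Two adjacent vertices cannot both have a neighbor in $X_i$.
\end{itemize}

Let $f$ be a $k$-coloring of $G$ with colors $0,1,\dots,m$ and $f(u)=0$. A vertex of $X_i$ is \emph{blocked} if $k-1$ colors appear on its neighbors other than $v_i$. A blocked vertex is a b-vertex. An index $i$, with $r=f(v_i)$, is \emph{complete} if $X_i$ contains
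\begin{itemize}
\item an $s$-vertex $x_i^s$ for each $s\in[m]\setminus\{r\}$, and
\item a further vertex $z_i$ whose only $r$-neighbor is $v_i$.
\end{itemize}
We fix such vertices, calling the $x_i^s$ \emph{marked} and $z_i$ \emph{spare}. If $i$ is complete, then $v_i$ is a b-vertex and $z_i$ is not blocked.

The spare vertex allows us to change the color of $v_i$. Let $i$ be complete, let $s\in[m]\setminus\{r\}$, and suppose that no $s$-vertex of $X_i$ is blocked. To \emph{switch $i$ to $s$}, give color $r$ to $z_i$, give every other $s$-vertex of $X_i$ a color different from $s$ that does not appear on its neighbors other than $v_i$, and give color $s$ to $v_i$. The result is a $k$-coloring in which $i$ is still complete, now with $z_i$ marked and $x_i^s$ spare.

For any $s\in[m]$, we \emph{make $i$ serve $s$} by doing nothing if $f(v_i)=s$ or $X_i$ contains a blocked $s$-vertex, and by switching $i$ to $s$ otherwise.

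\begin{lemma}\label{lem:serve}
Let $I$ be a set of complete indices, and make each $i\in I$ serve a color $\pi(i)\in[m]$. In the resulting $k$-coloring, all colors $\pi(i)$ are realized, complete indices remain complete, and blocked vertices keep their colors and remain blocked. The only vertices that may change color are $v_i$, $z_i$ and the $\pi(i)$-vertices of $X_i$, for $i\in I$.
\end{lemma}

\begin{proof}
A switch of $i$ changes only the vertices listed for $i$, none of which is blocked. By (G1), it changes no neighbor of a vertex of $X$ other than $v_i$. Thus it does not affect blocked vertices or the other indices. The color $\pi(i)$ is realized by $v_i$ or by a blocked vertex of $X_i$.
\end{proof}

For $0\le t\le m$, a \emph{$t$-configuration} is a $k$-coloring $f$ with $f(u)=0$, together with a color $r\in[m]$, such that $1,\dots,t$ are complete and $f(v_1)=\dots=f(v_t)=r$. If $t=0$, then $r$ is arbitrary.

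\begin{lemma}\label{lem:sync}
Suppose that $k\notin S_b(G)$ and $t\geq 1$. If $1,\dots,t$ are complete in some $k$-coloring $f$ with $f(u)=0$, then there is a $t$-configuration.
\end{lemma}

\begin{proof}
If some $s\in[m]$ is not the color of a blocked vertex, make $1,\dots,t$ serve $s$, and we are done. Otherwise, blocked vertices realize all colors of $[m]$, so $0$ is not realized. Move the $0$-neighbors of $v_1$, including $u$, and then give color $f(v_1)$ to $z_1$ and color $0$ to $v_1$. Now $v_1$ realizes $0$, and by (G1) the blocked vertices of non-zero color are still b-vertices. This contradicts $k\notin S_b(G)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:grow}
Suppose that $k\notin S_b(G)$ and $0\le t<m$. If there is a $t$-configuration, then there is a $(t+1)$-configuration.
\end{lemma}

\begin{proof}
Put $j=t+1$. Choose a $t$-configuration in which the set $M$ of non-zero colors appearing on $X_j$ is as large as possible, and let $c$ be the color of $v_j$. Mark one vertex of $X_j$ of each color of $M$. Since $c\notin M$ and $|X_j|\ge m$, there is an unmarked vertex $x\in X_j$.

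Call a $t$-configuration $f$ \emph{admissible} if it agrees with the chosen one on $v_j$ and on the marked vertices of $X_j$. Its \emph{protected} vertices are $u,v_1,\dots,v_j$ and the marked vertices of $X_1,\dots,X_j$. Let $Y(f)$ be the set of $c$-neighbors of $x$ other than $v_j$.

It suffices to find an admissible $f$ with $Y(f)=\emptyset$. Indeed, suppose that we have such an $f$ and that there is a color $c'\in[m]\setminus(M\cup\{c\})$. By the maximality of $M$, this color does not appear on $X_j$. Giving color $c'$ to $v_j$ and color $c$ to $x$ then enlarges $M$, a contradiction. So $M=[m]\setminus\{c\}$, the index $j$ is complete with spare vertex $x$, and Lemma \ref{lem:sync} applies.

Call an admissible configuration \emph{normal} if $r=c$ or $X_1\cup\dots\cup X_t$ contains a blocked $c$-vertex. An admissible configuration that is not normal can be \emph{normalized} by making $1,\dots,t$ serve $c$ and setting $r=c$. By (G1), this changes neither $x$ nor any of its neighbors.

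\medskip\noindent
{\it Claim 1: Let $f$ be normal, and let $p$ be an unprotected $r$-vertex adjacent neither to $u$ nor to a marked vertex of $X_j$. If $r\ne c$, assume also that $p$ sees $c$. Then there is an admissible $f^*$, with the same $r$, such that $f^*(p)\ne r$, every new $r$-vertex is a neighbor of $p$, and every vertex that changes color lies in $X_1\cup\dots\cup X_t$ or within distance $2$ of $p$.}

\smallskip
If, for some color $s\notin\{r,c\}$, no $s$-neighbor of $p$ is protected or a b-vertex, then we move these neighbors and give color $s$ to $p$. No vertex receives color $r$, so the result is admissible. Assume from now on that there is no such $s$.

Let $S$ be the set of colors $s\notin\{r,c\}$ for which $p$ has a protected $s$-neighbor. For $s\in S$, such a neighbor is a marked vertex $x^s_{i(s)}$ with $i(s)\le t$, and the indices $i(s)$ are distinct by (G2). For every color $a\notin S\cup\{r,c\}$, some $a$-neighbor $w_a$ of $p$ is a b-vertex. We have $w_a\ne u$. By (G2) and (G3), $w_a$ is not in $X_{i(s)}$ and has no neighbor there. Therefore
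\begin{equation}\label{eq:safe}
N[w_a]\cap\bigl(X_{i(s)}\cup\{v_{i(s)}\}\bigr)=\emptyset\quad\text{for all } s\in S .
\end{equation}
If $c\ne r$, then $c$ is realized by a blocked vertex. So, by (\ref{eq:safe}) and Lemma \ref{lem:serve}, if the indices $i(s)$ are made to serve the colors of $S$ in any order, then all colors except possibly $r$ are realized. We distinguish three cases.

\smallskip\noindent
{\it Case 1: Suppose that $|S|\ne1$.} Take a permutation $\sigma$ of $S$ without fixed points (the empty one if $S=\emptyset$), and make each $i(s)$ serve $\sigma(s)$. By (G2), no vertex of $N[p]$ changes color. Since $p$ sees all colors other than $r$, it realizes $r$, contradicting $k\notin S_b(G)$.

\smallskip\noindent
{\it Case 2: Suppose that $S=\{s\}$ and $t\ge2$.} Make $i(s)$ serve $s$. Any $v_i$ with $i\in[t]\setminus\{i(s)\}$ realizes $r$, which is again a contradiction.

\smallskip\noindent
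{\it Case 3: Suppose that $S=\{s\}$ and $t=1$.} Since $v_1$ realizes $r$, the color $s$ is the only one not realized by $f$. Move the unmarked $s$-vertices of $X_1$. None of them receives color $r$, and this affects neither $N[p]$, nor the sets $N[w_a]$, nor the blocked vertices. So we may assume that $x_1^s$ is the only $s$-vertex of $X_1$. Note that $p\notin X$ by (G1), so $x_1^s$ is the only protected neighbor of $p$.

Besides $v_1$, there is at most one protected $r$-vertex: it is $v_j$ if $r=c$, and a marked vertex of $X_j$ otherwise. It has at most one common neighbor with $p$. As $k\ge4$, we can choose a color $a\notin\{r,s\}$ which is not the color of this common neighbor. Let $W$ be the set of $a$-neighbors of $p$, and let $Q$ be the set of $r$-vertices other than $p$ with a neighbor in $W$. Since $W$ is disjoint from $X_1\cup\{u\}$, we have $v_1\notin Q$. Hence no vertex of $W\cup Q$ is protected.

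Suppose that some $q\in Q$ is a b-vertex, and switch $1$ to $s$. Only $v_1$, $z_1$ and $x_1^s$ change color. The vertex $q$ is not adjacent to $v_1$, as both had color $r$. It is not adjacent to $z_1$, which was spare, nor to $x_1^s$, as there is no $4$-cycle. So $q$ realizes $r$, a contradiction.

Hence we may move $Q$, and then give color $r$ to $W$ and color $a$ to $p$. By (G3), no vertex of $W$ is adjacent to $z_1$, so the result is admissible. This proves Claim 1.

\medskip
There is an admissible configuration in which $x$ does not have color $r$. Indeed, take a normal one, and apply Claim 1 with $p=x$ if $f(x)=r$. Among the admissible configurations with $f(x)\ne r$, call those minimizing $|Y(f)|$ \emph{optimal}, and suppose that the minimum is positive.

Let $y$ be any neighbor of $x$ other than $v_j$. By (G1), $y\notin X\cup\{u,v_1,\dots,v_m\}$, so $y$ is unprotected and adjacent to no $v_i$. As there is no $4$-cycle, $y$ is not adjacent to $u$, and $x$ is its only neighbor in $X_j$.

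\medskip\noindent
{\it Claim 2: Every optimal configuration is normal and has $r\ne c$.}

\smallskip
If $f$ is optimal and $r=c$, apply Claim 1 to a vertex $p\in Y(f)$. No neighbor of $p$ is a neighbor of $x$, so $Y(f^*)\subseteq Y(f)\setminus\{p\}$. Also $f^*(x)\neq c=r$, since $x$ is adjacent to $v_j$. This contradicts optimality. If an optimal configuration were not normal, normalizing it would give an optimal one with $r=c$. This proves Claim 2.

\medskip
Now choose an optimal $f$ and a vertex $y\in Y(f)$ such that $y$ has as few $r$-neighbors as possible.

\medskip\noindent
{\it Claim 3: The vertex $y$ has no $r$-neighbor.}

\smallskip
Suppose that $p$ is an $r$-neighbor of $y$. Then $p\ne x$, and $p$ is unprotected because no protected $r$-vertex is adjacent to $y$. Moreover, $p$ sees $c$, it is not adjacent to $u$ since there is no $5$-cycle, and it has no neighbor in $X_j$ by (G3). Let $f^*$ be given by Claim 1. As $x$ is not adjacent to $p$, we have $f^*(x)\ne r$. By the girth condition, $y$ is the only neighbor of $x$ within distance $2$ of $p$, and $x$ has no neighbor in $X$. Hence $Y(f^*)\subseteq Y(f)$, so equality holds and $f^*$ is optimal. But $y$ has fewer $r$-neighbors in $f^*$, since $y$ and $p$ have no common neighbor. This contradiction proves Claim 3.

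\medskip
Let $f'$ be the $k$-coloring obtained from $f$ by giving color $r$ to $y$. By optimality $f'$ is not admissible, so $y$ is adjacent to a spare vertex $z_h$ with $h\le t$.

Suppose that, for some $s\notin\{r,c\}$, no $s$-neighbor of $y$ is protected or a b-vertex of $f'$. Move these neighbors in $f'$ and give color $s$ to $y$. The $r$-vertices are now exactly those of $f$, and $y$ is the only neighbor of $x$ that has changed color. So the result is admissible and contradicts the optimality of $f$.

Therefore we can define $S$, $i(s)$ and $w_a$ as in the proof of Claim 1, with $f'$ and $y$ in place of $f$ and $p$, and (\ref{eq:safe}) holds for the same reasons. By (G2), each $i(s)$ is different from $h$ and is still complete in $f'$. Make each $i(s)$ serve $s$. Then all colors outside $\{r,c\}$ are realized, and $v_h$ realizes $r$. Finally, $f$ has a blocked $c$-vertex by Claim 2. It is not adjacent to $y$, since $f(y)=c$, so it remains blocked and realizes $c$. This contradicts $k\notin S_b(G)$ and completes the proof.
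\end{proof}

\begin{lemma}\label{lem:end}
If there is an $m$-configuration, then $k\in S_b(G)$.
\end{lemma}

\begin{proof}
Let $f$ be an $m$-configuration. Let $g$ be the $k$-coloring of $G-\{v_1,\dots,v_m\}$ obtained from $f$ by giving color $r$ to all spare vertices. Under $g$, each $X_i$ contains every color of $[m]$.

Suppose first that no $0$-vertex other than $u$ is a b-vertex of $g$, and move all these vertices. Then, for every $i$, give color $0$ to the $i$-vertices of $X_i$ and color $i$ to $v_i$. By (G1) this is a $k$-coloring of $G$, and $u,v_1,\dots,v_m$ realize all colors.

So let $p\ne u$ be a b-vertex of $g$ of color $0$, and choose a neighbor $p_s$ of $p$ with $g(p_s)=s$ for each $s\in[m]$. Among $p,p_1,\dots,p_m$, only $p_r$ can be spare, and the others have the same colors in $f$ and $g$. By (G2), the pairs $(i,s)$ with $p_s\in X_i$ form a matching between indices and colors. We now work with $f$.

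\smallskip\noindent
{\it Case 1: Suppose that $p_r$ is not spare, or that $p_r=z_h$ and $X_h$ has no blocked $e$-vertex for some $e\in[m]\setminus\{r\}$.} Since $m\ge3$, there is a permutation $\pi$ of $[m]$ with $p_{\pi(i)}\notin X_i$ for all $i$, and with $\pi(h)=e$ in the second situation. Make each $i$ serve $\pi(i)$. By Lemma \ref{lem:serve}, all colors of $[m]$ are realized. If $p_r=z_h$, then $h$ has been switched. So every $p_s$ now has color $s$, and $p$ realizes $0$.

\smallskip\noindent
{\it Case 2: Suppose that $p_r=z_h$ and $X_h$ has blocked vertices of all colors of $[m]\setminus\{r\}$.} Then $f$ realizes all colors of $[m]$, so we may assume that it does not realize $0$. Choose $e\in[m]\setminus\{r,f(z_h)\}$, and move the set $A$ of $0$-vertices adjacent to an $e$-vertex of $X_h$. By (G1), $A$ is disjoint from $X\cup\{u\}$. By (G2), all neighbors in $X_h$ of vertices of $A$ have color $e$. Thus $p\notin A$, the index $h$ remains complete, and the blocked vertices of $X_h$ with colors other than $e$ remain blocked.

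No $e$-vertex of $X_h$ sees $0$ any more, so we can switch $h$ to $e$. Now $p$ realizes $0$, $v_h$ realizes $e$, any other $v_i$ realizes $r$, and blocked vertices of $X_h$ realize the remaining colors.
\end{proof}

\begin{theorem}\label{thm:six}
Let $G$ be a graph of girth at least $6$ and let $k\ge\max\{3,\chi(G)\}$. If some vertex $u$ of $G$ has $k-1$ neighbors of degree at least $k$, then $k\in S_b(G)$.
\end{theorem}

\begin{proof}
Let $k\ge4$ and suppose that $k\notin S_b(G)$. Since $k\geq\chi(G)$, there is a $0$-configuration. Repeated use of Lemma \ref{lem:grow} gives an $m$-configuration, contradicting Lemma \ref{lem:end}.

For $k=3$ we may assume that $G$ is bipartite, as $\chi(G)\in S_b(G)$, and we argue as in \cite{BK}. Let $v_1,v_2$ be the two given neighbors. Give color $0$ to $u$, color $2$ to $v_2$, and color $1$ to the other neighbors of $u$. Give each vertex at distance $2$ from $u$ the color of $\{1,2\}$ not used on its unique neighbor in $N(u)$. Give each remaining vertex color $1$ if it lies on the same side as $u$, and color $0$ otherwise. This coloring is proper, and $u,v_1,v_2$ realize all three colors.
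\end{proof}

\section{Interpolation of the number of colors}

We can now prove that the number of colors of a b-coloring can be decreased by exactly one.

\begin{theorem}\label{thm:step}
Let $G$ be a graph of girth at least $6$ and let $k\ge\chi(G)$. If $k+1\in S_b(G)$, then $k\in S_b(G)$.
\end{theorem}

\begin{proof}
Fix $k$ and let $G$ be a counterexample with the fewest vertices. Then $G$ has an edge and $k>\chi(G)$, so $k\ge3$. Call a $(k+1)$-coloring of $G$, with colors $0,1,\dots,k$, \emph{good} if it realizes all colors. By Lemma \ref{lem:clean},
\begin{equation}\label{eq:good}
\text{every $(k+1)$-coloring of $G$ that realizes at least $k$ colors is good.}
\end{equation}
A vertex is \emph{heavy} if its degree is at least $k$, and \emph{light} otherwise. The b-vertices of a good coloring are heavy. By Theorem \ref{thm:six}, every heavy vertex has a light neighbor. A heavy vertex is \emph{special} if all its neighbors are light.

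Given a good coloring and a non-empty set $A$ of $e$-vertices, let $D(A)$ be the set of colors $a\ne e$ such that every b-vertex of color $a$ has all its $e$-neighbors in $A$. Write $D(x)$ for $D(\{x\})$. The following properties are immediate.
\begin{itemize}
\item[(D1)] If $a\in D(A)$, then every b-vertex of color $a$ has a neighbor in $A$.
\item[(D2)] If $A$ contains no b-vertex, then every color outside $D(A)$ is still realized after $A$ is moved or deleted.
\item[(D3)] If $x\ne x'$ have the same color, then $D(x)\cap D(x')=\emptyset$.
\end{itemize}

\noindent
{\it Claim 1: In every good coloring, $|D(x)|\ge2$ for every light vertex $x$.}

\smallskip
Otherwise, by (D2), $G-x$ has a $(k+1)$-coloring that realizes at least $k$ colors. By Lemma \ref{lem:clean} or by the minimality of $G$, the graph $G-x$ has a b-coloring with $k$ colors. It extends to $x$, whose degree is less than $k$, a contradiction.

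\medskip\noindent
{\it Claim 2: A special vertex has degree exactly $k$, and in every good coloring it is the only b-vertex of its color.}

\smallskip
Let $u$ be special. There are at least $k$ sets $D(x)$ with $x\in N(u)$, each of size at least $2$. Since $2k>k+1$, two of them intersect. If a color $a$ lies in two of them, then (D1) and the absence of $4$-cycles show that $u$ is the only b-vertex of color $a$. So the sets $D(x)\setminus\{a\}$, where $a$ is the color of $u$, are non-empty and pairwise disjoint. There are therefore at most $k$ of them.

\medskip\noindent
{\it Claim 3: There are exactly $k+1$ special vertices.}

\smallskip
By Claim 2 there are at most $k+1$. Suppose that there are fewer. Then there are good colorings in which no special vertex has color $0$. Among them, choose $\varphi$ with the fewest $0$-vertices and, subject to this, with the fewest b-vertices of color $0$. Every $0$-vertex $z$ that is not a b-vertex satisfies $|D(z)|\ge2$. Otherwise, by (D2) and (\ref{eq:good}), moving $z$ would contradict the choice of $\varphi$.

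Let $u$ be a b-vertex of color $0$, and let $L$ be the set of colors having no b-vertex within distance $2$ of $u$. We show that $L=\emptyset$ by a count adapted from Ibiapina and Silva \cite{IS}. Let $F$ be the set of colors of the b-vertices adjacent to $u$, and put $E=[k]\setminus F$. For $e\in E$, let $A_e$ be the set of $e$-neighbors of $u$, and put $D_e=D(A_e)\setminus\{0\}$. By (D1) and the absence of triangles and $4$-cycles, the sets $F$, $L$ and $D_e$ ($e\in E$) are pairwise disjoint subsets of $[k]$. Writing $E_0=\{e\in E: D_e=\emptyset\}$, we obtain
\begin{equation}\label{eq:count}
|L|\le|E|-\sum_{e\in E}|D_e|\le|E_0|.
\end{equation}

Let $e\in E_0$. By (D2) and (\ref{eq:good}), moving $A_e$ gives a good coloring with the same $0$-vertices, in which $u$ is not a b-vertex. By the choice of $\varphi$, some $0$-vertex $z_e$ that is not a b-vertex of $\varphi$ has become one. It has a neighbor $x_e\in A_e$. The vertices $z_e$ are distinct because there is no $4$-cycle.

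Return to $\varphi$, and let $w$ be a b-vertex whose color is in $D(z_e)$. Then $w$ is adjacent to $z_e$ and is different from $u$ and $x_e$. So $ux_ez_ew$ is a path, and by the girth condition $w$ is at distance $3$ from $u$. Thus $D(z_e)\subseteq L$, and (D3) gives $|L|\ge2|E_0|$. Together with (\ref{eq:count}), this yields $L=\emptyset$.

Since $u$ is heavy but not special, it has a heavy neighbor $v$. Let $x$ be a light neighbor of $v$, and use Claim 1 to choose $a\in D(x)\setminus\{\varphi(v)\}$. As $L=\emptyset$, some b-vertex $w$ of color $a$, possibly $u$ itself, lies within distance $2$ of $u$. We have $w\ne v$, and $w$ is adjacent to $x$ by (D1). This gives a cycle of length at most $5$, which proves Claim 3.

\medskip
Fix a good coloring, and let $b_i$ be the special vertex of color $i$, for $0\le i\le k$. By Claims 2 and 3, these are the only b-vertices in any good coloring. By Claim 1 and (D1), every light vertex is adjacent to at least two of them. Each $b_i$ has exactly $k$ neighbors, all of them light, and shares at most one with each of the other $k$ special vertices. It follows that every pair $b_i,b_j$ has exactly one common neighbor $\ell_{ij}=\ell_{ji}$, that these vertices are distinct, and that they are all the light vertices of $G$. No two of them are adjacent, since this would create a triangle or a $5$-cycle. Each $b_i$ sees every color other than $i$ exactly once.

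Let $Z$ be the set of heavy vertices that are not special. No vertex of $Z$ is adjacent to a special vertex. So the coloring stays good under any proper recoloring inside $Z$, and no vertex of $Z$ becomes a b-vertex. We may therefore move monochromatic subsets of $Z$ as often as we wish.

For $i\in[k]$, let $i'$ be the index such that $\ell_{ii'}$ has color $0$. The map $i\mapsto i'$ is an involution of $[k]$ without fixed points, so $k$ is even and $k\ge4$. For $e\in[k]$, let $\rho(e)$ be the index such that $\ell_{0\rho(e)}$ has color $e$.

We will color all heavy vertices and some light vertices properly with the colors of $[k]$, in such a way that all these colors are realized. The remaining light vertices can then be colored greedily, giving the contradiction $k\in S_b(G)$.

\smallskip\noindent
{\it Case 1: Suppose that $\rho(e)\ne e'$ for some $e\in[k]$.} Put $a=\rho(e)$, so that $e\notin\{a,a'\}$. Move the $0$-vertices of $Z$, and then move the $e$-neighbors of $\ell_{aa'}$, which all lie in $Z$. The latter do not receive color $0$, since $\ell_{aa'}$ has that color. Now uncolor $\ell_{0a}$ and all light $0$-vertices, and give color $e$ to $b_0$ and to $\ell_{aa'}$. The coloring is proper and no longer uses $0$. The vertex $b_a$ sees $e$ on $\ell_{aa'}$, so $b_1,\dots,b_k$ realize all colors of $[k]$.

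\smallskip\noindent
{\it Case 2: Suppose that $\rho(e)=e'$ for all $e\in[k]$.} Fix $e\in[k]$ and $h\in[k]\setminus\{e,e'\}$, and let $d$ be the index such that $\ell_{ed}$ has color $h$. Then $d\notin\{e,h\}$. Also $d\notin\{0,e'\}$, because $\ell_{0e}$ has color $e'$ and $\ell_{ee'}$ has color $0$. Finally $d'\ne h$, for otherwise $d=\rho(h)$ and $b_d$ would see $h$ on both $\ell_{0d}$ and $\ell_{ed}$. Hence $\{d,d'\}$ is disjoint from $\{0,e,e',h\}$.

We first prepare $Z$. The vertices $\ell_{ee'}$ and $\ell_{dd'}$ have at most one common neighbor $y$, which lies in $Z$ if it exists. The light neighbors of $y$ have pairwise disjoint pairs of indices, so there are at most $k/2$ of them, and two of them have color $0$. Hence some color $s\notin\{0,e,h\}$ appears on none of them. Move the $s$-neighbors of $y$ and give color $s$ to $y$.

Next move, in this order, the $0$-vertices of $Z$, the $e$-neighbors of $\ell_{ee'}$ in $Z$, and the $h$-neighbors of $\ell_{dd'}$ in $Z$. None of these steps changes $y$, and the last two do not use color $0$. So $Z$ now contains no $0$-vertex, no $e$-neighbor of $\ell_{ee'}$ and no $h$-neighbor of $\ell_{dd'}$.

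Uncolor $\ell_{0e'}$, $\ell_{ed}$ and all light $0$-vertices. Give color $e$ to $b_0$ and $\ell_{ee'}$, and color $h$ to $b_e$ and $\ell_{dd'}$. The coloring is proper and no longer uses $0$. The vertex $b_0$ realizes $e$, the vertex $b_{e'}$ sees $e$ on $\ell_{ee'}$, and $b_d$ sees $h$ on $\ell_{dd'}$. Thus $b_i$ realizes $i$ for every $i\in[k]\setminus\{e\}$, and the proof is complete.
\end{proof}

\begin{corollary}\label{cor:main}
Every graph of girth at least $6$ is b-continuous. In particular, every bipartite graph without $4$-cycles is b-continuous.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:step} with $k=b(G)-1,b(G)-2,\dots,\chi(G)$.
\end{proof}

The following known example shows that the bipartite statement is sharp, and that $6$ cannot be replaced by $4$ in general.

\begin{example}[Kratochv\'il, Tuza and Voigt \cite{KTV}]
For $n\ge4$, the graph obtained from $K_{n,n}$ by deleting a perfect matching is bipartite, has girth $4$, and has b-spectrum $\{2,n\}$.
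\end{example}

\section{Applications and open problems}

We conclude by describing the b-spectrum in two classes of graphs, and by stating what our arguments leave open.

\subsection{Applications}

\noindent
\textbf{Application 1.} A $d$-regular graph of girth at least $6$ has b-chromatic number $d+1$ (see \cite{EK}). Hence Corollary \ref{cor:main} removes the hypothesis on $7$-cycles from the theorem of \cite{BK}.

\begin{corollary}
If $G$ is $d$-regular and has girth at least $6$, then $S_b(G)=\{\chi(G),\dots,d+1\}$.
\end{corollary}

\noindent
\textbf{Application 2.} Let $m(G)$ be the largest integer $n$ such that $G$ has at least $n$ vertices of degree at least $n-1$. Clearly $b(G)\le m(G)$. Campos, Lima and Silva \cite{CLS} proved that $b(G)\ge m(G)-1$ if $G$ has girth at least $7$. Together with Corollary \ref{cor:main}, this shows that the chromatic number and the degree sequence determine the b-spectrum of such a graph, apart from the single value $m(G)$.

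\begin{corollary}
Let $G$ have girth at least $7$ and let $k<m(G)$. Then $G$ has a b-coloring with $k$ colors if and only if $G$ is $k$-colorable.
\end{corollary}

\subsection{Open problems}

We used the absence of $5$-cycles throughout Section 3, by way of (G1) and (G3), and again in Section 4. The remaining case of the general question in \cite{LS} is the following.

\begin{problem}
Is every graph of girth $5$ b-continuous?
\end{problem}

Theorem \ref{thm:six} asks for one more neighbor at each $v_i$ than Theorem \ref{thm:seven} does, in order to provide the spare vertex. We do not know whether this is necessary.

\begin{problem}
Let $G$ have girth at least $6$ and a $k$-iris, where $k\ge\chi(G)$. Must $G$ have a b-coloring with $k$ colors?
\end{problem}

\end{document}
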